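\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\de{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\LL{\mathsf{L}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Logarithmic vortices]{On logarithmic vortices: propagation and uniqueness beyond the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2D Euler equations when the initial vorticity consists of finitely many logarithmically singular vortices and a Lipschitz background. Without symmetry or smallness assumptions, we prove that for a positive time every vortex keeps its shape up to a bounded remainder, and that the solution is unique among all weak solutions with vorticity in $L^1\cap L^2$. The main difficulty is the strain which a deformed vortex exerts on its own core. We control it by a Lyapunov functional from the theory of linear inviscid damping. For vortices of the form $\log^\beta(1/|x|)$ with $\beta>2$, propagation up to a bounded remainder fails.
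\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a classical theorem of Yudovich \cite{Y63}, the Euler equations on the plane have a unique global solution if the initial vorticity is bounded and integrable. The same is true \cite{Y95} if $\|\omega\|_{L^p}\le Y(p)$ for a function with $\int^\infty \frac{\dd p}{pY(p)}=\infty$. For an isolated singularity this allows $\log\log(1/|x|)$ and little more. The obstruction can be seen on a vorticity of the form $\log(1/|x-X(t)|)+\Theta$. If the center $X$ moves with the velocity $v$ generated by the remainder $\Theta$, then
\begin{align*}
(\de_t+u\cdot\nabla)\Theta=\frac{(x-X)\cdot(v(x)-v(X))}{|x-X|^2}.
\end{align*}
A bounded $\Theta$ only makes $v$ log-Lipschitz, so that the right-hand side may be as singular as the vortex itself.

Beyond Yudovich's condition, the following works are closest to ours:
\begin{itemize}
\item Drivas, Elgindi and La \cite{DEL} show that $\log\log$ vortices, and weaker ones, travel with the fluid up to a bounded remainder. They allow perturbations which are merely bounded, and in that setting they expect the double logarithm to be critical.
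\item Elgindi, Murray and Said \cite{EMS} prove local well-posedness for a class of algebraic singularities, assuming odd and $m$-fold symmetry and regularity of analytic type. They point out that the existing theories do not give existence and uniqueness for data which behave like $\log(1/|x|)$, or even like $(\log\log(1/|x|))^\alpha$ with $\alpha>1$. The known uniqueness criteria would apply if such a singularity could be propagated.
\item Integrability of the vorticity is not enough. Uniqueness fails for the unforced equations with unbounded vorticity \cite{Choi,HQSZ2}, even for radial data which lie in every finite $L^p$ \cite{Coi}. For steady arrays of disjoint neutral vortices, an integral condition on the growth of the vorticity separates uniqueness from non-uniqueness \cite{HQSZ1}. Strong ill-posedness in BMO is shown in \cite{SK}.
\item Radially decreasing vortices are better behaved. As steady states, they are unique among renormalized solutions in a natural class \cite{PL}. Linear stability of singular vortices is studied in \cite{BC}, and Coti Zelati and Zillinger \cite{CZZ} prove linear inviscid damping for a class of degenerate circular flows.
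\end{itemize}

The example which motivates this article is the interaction of two vortices,
\begin{align*}
\omega^{in}(x)=\log_+\frac1{|x-x_1|}\pm\log_+\frac1{|x-x_2|}.
\end{align*}
We answer the question raised in \cite{EMS}, locally in time, for this datum and for any finite system of \emph{logarithmic vortices} in a Lipschitz background (see Subsection \ref{sub:class}).

Our method comes from \cite{CZZ}. There, a singular circular flow is viewed as a shear flow in log-polar coordinates, and its nonlocal term is controlled by a Lyapunov functional. The functional is built from time-dependent Fourier multipliers in the variable given by the angular velocity, and its decay yields a damping estimate which is integrable in time. We use this idea in a nonlinear problem, for the one angular mode on which the Biot--Savart law loses a logarithm.

\subsection{The Euler equations near a singular vortex}
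We identify $\R^2$ with $\C$ and consider
\begin{align}\label{eq:euler}
\de_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(z)=\frac{i}{2\pi\bar z},\qquad \omega(0)=\omega^{in}.
\end{align}
A \emph{weak solution} on $[0,T]$ is a function $\omega\in L^\infty(0,T;L^1\cap L^2)$ which satisfies $\de_t\omega+{\rm div}(u\omega)=0$ and the initial condition in the sense of distributions.

To explain the mechanism, think of a vortex as a stack of patches $\{\omega>\lambda\}$. To leading order, a patch only feels the linear velocity field which the larger patches create at the center. This field is a rotation with angular velocity $\lambda/2$ plus a strain $S(t,\lambda)$. The strain makes the patch elliptic, and the patch then adds to the strain on the smaller ones. For $\sigma=\de_tS$ and the rate $h$ of elliptic deformation, this leads to the model
\begin{align}\label{eq:model}
\de_th=i\lambda h-\frac i2\sigma,\qquad \de_\lambda\sigma=h.
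\end{align}
An estimate by absolute values allows growth like $\exp(c\sqrt{t\lambda})$, which is of no use. However, the term $i\lambda h$ mixes, and we show that the strain is only of size $\lambda^{1/2}$. It is then dominated by the rotation, and the streamlines remain ellipses of small eccentricity.

Several other ingredients are borrowed. The special role of the second angular mode is familiar from \cite{KS,EJ}, and the motion of ellipses in linear flows from \cite{Kida}. Estimating a time derivative to exploit fast oscillations is in the spirit of \cite{Kreiss}. The multiplier method goes back to \cite{Z} and is a form of Alinhac's ghost weight \cite{A}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let
\begin{align}\label{eq:data}
\omega^{in}(x)=\sum_{j=1}^J\epsilon_jw_j(|x-x_j|)+g(x)
\end{align}
be a system of logarithmic vortices. Then there are $T,C>0$ and a weak solution $\omega$ of \eqref{eq:euler} on $[0,T]$ with the following properties.
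\begin{enumerate}[label={\rm(\roman*)}]
\item We have $\omega(t)=\omega^{in}\circ\Phi_t^{-1}$, where the flow $\Phi_t$ of $u$ preserves area and satisfies
\[
\tfrac12|y-y'|\le|\Phi_t(y)-\Phi_t(y')|\le2|y-y'|.
\]
\item With $X_j(t)=\Phi_t(x_j)$, it holds that
\begin{align*}
\omega(t,x)=\sum_{j=1}^J\epsilon_jw_j(|x-X_j(t)|)+\Theta(t,x),
\end{align*}
where $\Theta$ is bounded and compactly supported. Each center moves with the velocity generated by $\Theta$ and the other vortices.
\item With $W=1+\sum_jw_j(|x-X_j(t)|)$, we have $|Du|\le CW$ and $|Du+Du^T|\le CW^{1/2}$.
\item Every weak solution with datum $\omega^{in}$ coincides with $\omega$ on their common interval of existence.
\end{enumerate}
\end{theorem}

Some bound on the strength of the singularity is necessary, even for smooth perturbations supported far from the vortex.

\begin{theorem}\label{thm:fail}
Let $\beta>2$ and $w(r)=\log_+^\beta(1/r)$. Let $g\in C_c^\infty(\C\setminus\{0\})$ satisfy $\int g(x)x^{-2}\dd x\ne0$. Then for no $T>0$ is there a weak solution on $[0,T]$ of the form $w(|x-X(t)|)+\Theta(t,x)$, where $\Theta$ is bounded and compactly supported, $\Theta(0)=g$, $X(0)=0$ and $\dot X=(K*\Theta)(X)$.
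\end{theorem}

We do not know whether the solution of Theorem \ref{thm:main} keeps its structure for all times, and our results do not cover the exponents $1<\beta\le2$. Formally, a strain of size $w^{1/2}$ produces a remainder of size $r|w'|w^{-1/2}$, which suggests that the threshold is $\beta=2$.

\subsection{Logarithmic vortices}\label{sub:class}
We call \eqref{eq:data} a \emph{system of logarithmic vortices} if the points $x_j$ are distinct, $\epsilon_j=\pm1$, and the following conditions hold.
\begin{enumerate}[label={(H\arabic*)}]
\item\label{H1} Each $w_j:(0,\infty)\to[0,\infty)$ is locally Lipschitz, nonincreasing and zero for large $r$. For some $C_0>0$,
\begin{align*}
r|w_j'(r)|\le C_0\qquad\text{for almost every }r>0.
\end{align*}
\item\label{H2} The function $g$ is Lipschitz and compactly supported.
\end{enumerate}
A few remarks on these conditions are in order:
\begin{itemize}
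\item The prototype is $w(r)=c\log_+(1/r)$ with any $c>0$. Profiles which equal $\log^\beta(1/r)$ with $0<\beta\le1$, or $(\log\log(1/r))^\alpha$ with $\alpha>0$, near the origin are also allowed. Except for $\alpha\le1$, they violate Yudovich's condition.
\item Condition \ref{H1} says that the shear of the vortex is bounded, although its angular velocity is not. Monotonicity allows us to use the vorticity itself as the radial variable.
\item The background may be large, and need not be constant near the vortices. We do use its regularity, so that Theorem \ref{thm:main} says nothing about the merely bounded perturbations of \cite{DEL}.
\end{itemize}

\subsection{Notation and conventions}
\begin{itemize}
\item $C$ and $c$ are positive constants, and $O(a)$ is a quantity bounded by $Ca$. They are absolute in Section \ref{sec:lyap}, and depend only on the datum in Sections \ref{sec:local} and \ref{sec:proof}.
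\item $\la x\ra=\sqrt{1+x^2}$.
\item Real-linear maps of $\C$ are identified with matrices, and $|\cdot|$ is the operator norm.
\item For a function of $\lambda\in(0,N)$ we set $\|h\|_\ell^2=\int_0^N|h|^2\e^{-2\lambda/\ell}\dd\lambda$. For a function of $(\lambda,\alpha)$ we also integrate over $\alpha\in(0,2\pi)$. This norm is increasing in $\ell$.
\end{itemize}

\section{A Lyapunov functional for the strain}\label{sec:lyap}
In this section we study \eqref{eq:model} with source terms. We fix $\ell\ge3$ and write $\xi=\ell^{-1}+i\eta$ for $\eta\in\R$. The multiplier which we need has two factors. The first cancels the nonlocal term, which is not small. The second is decreasing and provides the damping.

\begin{lemma}\label{lem:mult}
There is $A\in C^1(\R)$ with bounded derivative such that
\begin{align}\label{eq:A}
c\frac{|\xi|}{\la\eta\ra}\le A\le\frac{|\xi|}{\la\eta\ra}\le1,\qquad A'-\frac{\eta}{|\xi|^2}A\le CA-\frac{c}{\log\ell}.
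\end{align}
\end{lemma}

\begin{proof}
We define
\begin{align*}
A(\eta)=\frac{|\xi|}{\la\eta\ra}\exp\left(-\frac1{\log\ell}\int_{-\infty}^\eta\frac{\dd\eta'}{|\ell^{-1}+i\eta'|\la\eta'\ra}\right).
\end{align*}
The first claim follows from $\int_\R|\xi|^{-1}\la\eta\ra^{-1}\dd\eta\le C\log\ell$. Moreover,
\begin{align*}
A'-\frac{\eta}{|\xi|^2}A=-\frac{\eta}{\la\eta\ra^2}A-\frac{A}{|\xi|\la\eta\ra\log\ell}\le A-\frac{c}{\la\eta\ra^2\log\ell}.
\end{align*}
Since $A\ge c$ for $|\eta|\ge1$, we have $1\le2\la\eta\ra^{-2}+CA$. This gives the second claim.
\end{proof}

\begin{proposition}\label{prop:lyap}
Let $\sigma_0\in L^\infty(0,T)$ and $e,f\in L^\infty(0,T;L^2(0,N))$. Suppose that $h$ is Lipschitz in time with values in $L^2(0,N)$ and solves
\begin{align}\label{eq:lin}
\de_th=i\lambda h-\frac i2\sigma+f,\qquad \sigma=\sigma_0(t)+\int_0^\lambda(h+e)\dd\lambda',\qquad h(0,\lambda)=h_0+h_1(\lambda),
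\end{align}
with a constant $h_0\in\C$. Then there is a Lipschitz function $E(t)\ge0$ such that
\begin{align}
&E(0)\le C\big(|h_0|^2\log\ell+\|h_1\|_\ell^2\big),\qquad \|h\|_\ell^2\le C\ell E,\label{eq:E0}\\
&\ddt E+\frac{c}{\log\ell}\|h\|_\ell^2\le CE+2E^{1/2}\|f\|_\ell+C\log\ell\,\big(|\sigma_0|^2+\|e\|_\ell^2\big).\label{eq:E1}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal H=L^2((0,\infty),\e^{-2\lambda/\ell}\dd\lambda)$, and extend $e,f,h_1$ by zero to $\lambda>N$. On $\mathcal H$, multiplication by $i\lambda$ generates a unitary group and $h\mapsto\int_0^\lambda h$ is bounded. Hence \eqref{eq:lin} has a unique mild solution in $\mathcal H$. It agrees with $h$ on $(0,N)$, because the equation at $\lambda$ only involves $\lambda'\le\lambda$, and we call it $h$ again. We set
\begin{align*}
\hat h(t,\eta)=\frac1{\sqrt{2\pi}}\int_0^\infty\e^{-\xi\lambda}h(t,\lambda)\dd\lambda,\qquad E(t)=\int_\R A(\eta)|\hat h(t,\eta)|^2\dd\eta.
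\end{align*}
By Plancherel's theorem, $\|\hat h\|_{L^2}=\|h\|_{\mathcal H}\ge\|h\|_\ell$. The transform of the constant $h_0$ is $h_0/(\sqrt{2\pi}\xi)$, and $A\ge c/\ell$. This proves \eqref{eq:E0}.

The profile $\e^{-i\lambda t}h$ is Lipschitz in time with values in $\mathcal H$. Its transform is $\hat h(t,\eta+t)$, and $E$ is its energy for the time-dependent multiplier $A(\eta+t)$. This justifies differentiating $E$ by means of
\begin{align*}
(\de_t+\de_\eta)\hat h=-\frac{i}{2\xi}\hat h+\hat f-\frac{i}{2\xi}\Big(\hat e+\frac{\sigma_0}{\sqrt{2\pi}}\Big).
\end{align*}
Since $\Re(-i/\xi)=-\eta/|\xi|^2$, we find from \eqref{eq:A} that
\begin{align*}
\ddt E&\le\int\Big(A'-\frac\eta{|\xi|^2}A\Big)|\hat h|^2\dd\eta+2\int A|\hat h||\hat f|\dd\eta+\int\frac{|\hat h|}{\la\eta\ra}\big(|\hat e|+|\sigma_0|\big)\dd\eta\\
&\le CE-\frac{c}{\log\ell}\|h\|_{\mathcal H}^2+2E^{1/2}\|f\|_\ell+C\|h\|_{\mathcal H}\big(\|e\|_\ell+|\sigma_0|\big).
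\end{align*}
Young's inequality yields \eqref{eq:E1}.
\end{proof}

\section{Localization to level curves and a priori estimates}\label{sec:local}
We now return to the Euler equations. Choose $0<R\le1$ with $|x_i-x_j|\ge12R$ for $i\ne j$. The functions $\min(w_j,w_j(R))$ define Lipschitz vorticities and can be moved into $g$. We may therefore assume that $w_j(r)=0$ for $r\ge R$.

In this section we replace $w_j(r)$ by $w_j(\max(r,1/n))$, without changing notation. The datum is then Lipschitz, so that there is a global classical solution whose flow $\Phi_t$ is $C^1$ in space \cite[Chapter 4]{MB}. The vorticity is Lipschitz in $(t,x)$, and $u$ is $C^1$ in $(t,x)$. All constants below are independent of $n$.

\subsection{Auxiliary functions and bootstrap assumptions}
Fix one of the vortices. By the symmetry $\omega(x)\mapsto-\omega(\bar x)$, we may assume that $\epsilon_j=1$. We translate at each time so that its center is the origin. From now on $u=K*\omega-(K*\omega)(0)$ is the relative velocity and $\Phi_t$ is its flow, so that $\Phi_t(0)=0$. We write
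\begin{align*}
\omega=\omega_j+\omega_*,\qquad \omega_j(t,x)=w_j(|\Phi_t^{-1}(x)|).
\end{align*}
Both parts are transported by $u$.

Let $N=\max w_j$. For $0\le\lambda<N$, let $\rho=\rho(\lambda)$ be the radius of the disc $\{w_j(|y|)>\lambda\}$. By \ref{H1},
\begin{align}\label{eq:rho}
\rho(0)\le R,\qquad \rho(\lambda)\le\e^{-(\lambda-\lambda')/C_0}\rho(\lambda')\quad\text{for }\lambda'\le\lambda.
\end{align}
The boundary $\Gamma_\lambda$ of the patch $\{\omega_j(t)>\lambda\}$ is parametrized by
\begin{align*}
z(t,\lambda,\alpha)=\Phi_t(\rho\e^{i\alpha})=\rho Z(t,\lambda,\alpha).
\end{align*}
Our two main unknowns are the normalized flux through $\Gamma_\lambda$ and the strain of the larger patches,
\begin{align}\label{eq:FS}
F=\rho^{-2}\,\Im\big(\overline{u(t,z)}\,\de_\alpha z\big),\qquad S(t,\lambda)=\frac{i}{2\pi}\int_0^\lambda\oint_{\Gamma_{\lambda'}}\frac{\dd z}{\bar z}\,\dd\lambda'.
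\end{align}
Note that $S(0,\lambda)=0$. We associate with $S$ the linear velocity field
\begin{align*}
\LL_\lambda z=\frac i2\big(\lambda z-S(t,\lambda)\bar z\big).
\end{align*}

Let $\ell_0=\max(3,2C_0)$ and $\ell_k=2^k\ell_0$. Let $\delta,T\in(0,1]$ be small parameters, on which no constant $C$ will depend. We assume that on an interval $[0,T_*]\subset[0,T]$, and for each of the vortices,
\begin{align}
&\|D\Phi_t\|_{L^\infty}\le2,\label{B1}\\
&\int_0^{T_*}\|F(t)\|_\ell^2\,\dd t\le\delta^2\ell^{1/4}\qquad\text{for all }\ell\ge\ell_0.\label{B2}
\end{align}
Since $\det D\Phi_t=1$, the inverse flow also satisfies \eqref{B1}. Hence $|Z|$ and $|\de_\alpha Z|$ lie in $[\frac12,2]$, the support of $\omega_j$ lies in $\{|x|\le2R\}$, and the other vortices are supported in $\{|x|\ge4R\}$. It follows that
\begin{align}\label{eq:grad}
|\nabla\omega_j(x)|\le\frac C{|x|},\qquad \|\nabla\omega_*\|_{L^\infty(|x|\le3R)}+\|\nabla\omega_*\|_{L^1}+\|u\|_{L^\infty}\le C,
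\end{align}
where the bound on $u$ comes from the conservation of $\|\omega\|_{L^1\cap L^4}$. In particular, $D(K*\omega_*)$ is bounded in $C^{1/2}(|x|\le2R)$.

\subsection{Localized velocity fields}
On each level curve the velocity is linear up to a bounded error.

\begin{lemma}\label{lem:vel}
Let $0<|z|\le2R$ and $\lambda=\omega_j(t,z)$. Then
\begin{align}\label{eq:vel}
Du(z)=\LL_\lambda+O(1),\qquad u(z)=\LL_\lambda z+O(|z|).
\end{align}
Moreover, $|\de_\lambda S|\le C$, $|u(z)|\le C|z|^{1/2}$, $|F|\le C\la\lambda\ra$ and $\|F\|_\ell\le C\ell^{3/2}$.
\end{lemma}

\begin{proof}
The velocity of a patch with boundary $\Gamma$ is $-\frac1{2\pi}\oint_\Gamma\log|z-z'|\dd z'$. If the patch contains the origin, the differential of this field at the origin is
\[
z\mapsto\frac i2z+\frac{\bar z}{4\pi}\oint_\Gamma\frac{\dd z'}{\bar z'}.
\]
Thus $\LL_\lambda$ is the differential at the origin of $K*\min(\omega_j,\lambda)$. The gradient of $\min(\omega_j,\lambda)$ is supported in $|x|\ge|z|/4$, and that of $(\omega_j-\lambda)_+$ in $|x|\le4|z|$. We put the derivative on the vorticity and use \eqref{eq:grad} to obtain
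\begin{align*}
|Du(z)-\LL_\lambda|\le C+C\int_{|x|\le4|z|}\frac{\dd x}{|z-x||x|}+C\int_{|x|\ge|z|/4}\frac{|z|\,\dd x}{|z-x||x|^2}\le C.
\end{align*}
The bound on $\de_\lambda S$ is immediate from \eqref{eq:FS}, so that $\LL_\lambda$ is Lipschitz in $\lambda$. Since $|\omega_j(\theta z)-\omega_j(z)|\le C\log(1/\theta)$ for $0<\theta\le1$, integrating $Du(\theta z)z$ over $\theta$ gives the second part of \eqref{eq:vel}. The remaining claims follow from $|\LL_\lambda|\le C\lambda$ and $\lambda\le C_0\log(2R/|z|)$.
\end{proof}

The flux measures how far the solution is from being steady, and it solves a linear equation.

\begin{lemma}\label{lem:flux}
It holds that
\begin{align}
\de_tS&=\frac1\pi\int_0^\lambda\int_0^{2\pi}F\bar Z^{-2}\,\dd\alpha\,\dd\lambda',\label{eq:St}\\
\de_tF&=\frac14\Re\big(\bar\sigma\,\de_\alpha Z^2\big)+\mathcal R,\qquad \sigma=\sigma_0(t)+\de_tS,\label{eq:Ft}
\end{align}
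where $|\sigma_0|\le C$ and $\|\mathcal R\|_\ell\le C(1+\|F\|_\ell)$ for all $\ell\ge\ell_0$.
\end{lemma}

\begin{proof}
Differentiating in time and integrating by parts along $\Gamma_\lambda$, we have
\begin{align*}
\ddt\oint\frac{\dd z}{\bar z}=\oint\frac{u\,\dd\bar z-\bar u\,\dd z}{\bar z^2}=-2i\int_0^{2\pi}F\bar Z^{-2}\dd\alpha,
\end{align*}
which is \eqref{eq:St}. Next, $\de_tz=u(z)$ and $\de_t\de_\alpha z=Du\,\de_\alpha z$. As $Du$ has zero trace, the terms containing it cancel in $\de_tF$, and
\begin{align}\label{eq:Ft0}
\de_tF=\rho^{-2}\,\Im\big(\overline{(\de_tu)(z)}\,\de_\alpha z\big).
\end{align}
Here $\de_tu(z)=\int(K(z-x)-K(-x))\de_t\omega(x)\dd x$, with the kernel
\begin{align}\label{eq:kernel}
K(z-x)-K(-x)=\frac{i}{2\pi}\frac{\bar z}{\bar x(\bar z-\bar x)}=-\frac{i}{2\pi}\frac{\bar z}{\bar x^2}+\frac{i}{2\pi}\frac{\bar z^2}{\bar x^2(\bar z-\bar x)}.
\end{align}

By \eqref{eq:grad} and Lemma \ref{lem:vel}, the function $\de_t\omega_*=-u\cdot\nabla\omega_*$ is bounded in $L^1$, and is $O(|x|^{1/2})$ for $|x|\le3R$. By the last expression in \eqref{eq:kernel}, its contribution to $\de_tu(z)$ is
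\begin{align*}
-\frac i2\sigma_0\bar z+O(|z|^{3/2}),\qquad \sigma_0=\frac1\pi\int\bar x^{-2}\de_t\omega_*\,\dd x=O(1).
\end{align*}

The function $\de_t\omega_j$ is the image of the measure $\rho^2F\,\dd\alpha\,\dd\lambda$ under the map $z(t,\cdot,\cdot)$, because $\rho^2F\,\dd\alpha$ is the outward flux through $\Gamma_\lambda$. Let a prime denote evaluation at $(\lambda',\alpha')$. We use the last expression in \eqref{eq:kernel} for $\lambda'<\lambda$ and the middle one for $\lambda'>\lambda$. By \eqref{eq:St}, the terms $-\frac{i}{2\pi}\bar z\bar x^{-2}$ add up to $-\frac i2\bar z\,\de_tS$. The other terms are estimated by \eqref{B1}. Inserting the result into \eqref{eq:Ft0}, we obtain \eqref{eq:Ft} with
\begin{align*}
|\mathcal R|\le C\rho^{1/2}+C\int_0^N\int_0^{2\pi}\frac{\min(\rho,\rho')}{|\rho\e^{i\alpha}-\rho'\e^{i\alpha'}|}|F'|\,\dd\alpha'\dd\lambda'.
\end{align*}
By \eqref{eq:rho}, $\|\rho^{1/2}\|_\ell\le C$. The integral of the kernel over either angle is at most $Ck(\lambda-\lambda')$, where
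\[
k(\mu)=\e^{-|\mu|/C_0}\log\frac{2}{1-\e^{-|\mu|/C_0}}.
\]
Since $k(\mu)\e^{|\mu|/\ell_0}$ is integrable, Schur's test concludes the proof.
\end{proof}

We collect the first consequences of \eqref{B2}. They are expressed through
\begin{align*}
m(t)=1+\sup_{\ell\ge\ell_0}\ell^{-1/4}\|F(t)\|_\ell .
\end{align*}

\begin{lemma}\label{lem:rough}
We have $\int_0^{T_*}m^2\dd t\le C(T+\delta^2)$ and, for $\ell\ge\ell_0$,
\begin{align}\label{eq:rough}
|S|\le C\delta\la\lambda\ra^{5/8},\qquad |\sigma|+|\de_tS|\le Cm\la\lambda\ra,\qquad \|\la\lambda\ra^{-1}\sigma\|_\ell\le C(1+\|F\|_\ell).
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{B2} and $m^2\le C+C\sum_k\ell_k^{-1/2}\|F\|_{\ell_k}^2$. By \eqref{eq:St},
\begin{align*}
|\de_tS|\le C\int_0^\lambda\|F\|_{L^2_\alpha}\dd\lambda'\le C\lambda^{1/2}\|F\|_{\max(\lambda,\ell_0)}.
\end{align*}
This gives the second bound in \eqref{eq:rough} and, after integration in time, the first. The third is Hardy's inequality, which applies because the weight $\e^{-\lambda/\ell}$ is decreasing.
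\end{proof}

\subsection{Elliptic frames}
The strain is unbounded, so that it cannot be treated as an error. We remove it by a linear change of variables on each level curve. Take $\delta$ so small that $|S|\le\lambda/4$ for $\lambda\ge1$, and define for such $\lambda$
\begin{align*}
\nu=\sqrt{\lambda^2-|S|^2},\qquad \zeta=\frac{S}{\lambda+\nu},\qquad Pz=z+\zeta\bar z.
\end{align*}
The identities $\lambda-S\bar\zeta=\nu$ and $\lambda\zeta-S=-\nu\zeta$ show that
\begin{align}\label{eq:conj}
P^{-1}\LL_\lambda P=\frac i2\nu.
\end{align}
For $\lambda<1$ we set $\nu=\lambda$ and $\zeta=0$, and then \eqref{eq:conj} holds up to $O(1)$. In all cases, by \eqref{eq:rough},
\begin{align}\label{eq:zeta}
|\zeta|\le\min\big(\tfrac17,C\la\lambda\ra^{-3/8}\big),\qquad |\de_t\zeta|\le Cm.
\end{align}
We define $\Psi=P^{-1}Z$. The curve $\alpha\mapsto\Psi$ winds once around the origin, $|\Psi|$ is bounded above and below, and $|\de_\alpha\Psi|\le C$. The next lemma shows that this curve is nearly a circle, and uses this to improve the bound on the strain.

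\begin{lemma}\label{lem:frame}
It holds that
\begin{align}
&\big|\de_\alpha|\Psi|\big|\le C\frac{1+|F|}{\la\lambda\ra},\label{eq:circle}\\
&|S|\le C\la\lambda\ra^{1/2}\Big(1+\sum_{k\ge0}\ell_k^{-1}\|F\|_{\ell_k}\Big)\le Cm^{1/2}\la\lambda\ra^{1/2},\label{eq:sharp}\\
&\de_t\Psi=\frac i2\lambda\Psi+O(m),\qquad \de_t\de_\alpha\Psi=\frac i2\lambda\,\de_\alpha\Psi+O(m).\label{eq:Psit}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda<1$ all claims are clear from Lemma \ref{lem:vel}, so let $\lambda\ge1$. Since $\det P=1-|\zeta|^2$, \eqref{eq:vel} and \eqref{eq:conj} give
\begin{align*}
F=\Im\big(\overline{\LL_\lambda Z}\,\de_\alpha Z\big)+O(1)=-\frac\nu2(1-|\zeta|^2)\,|\Psi|\,\de_\alpha|\Psi|+O(1).
\end{align*}
This proves \eqref{eq:circle}. Writing $\Psi=|\Psi|\e^{i\vartheta}$, we have
\begin{align*}
\oint\frac{\dd Z}{\bar Z}=\oint\frac{Z}{\bar Z}\,\dd\log|\Psi|+i\int_0^{2\pi}\frac{\e^{2i\vartheta}-\zeta}{1+\bar\zeta\e^{2i\vartheta}}\dd\vartheta=\oint\frac{Z}{\bar Z}\,\dd\log|\Psi|-2\pi i\zeta.
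\end{align*}
Hence $|\de_\lambda S-\zeta|\le C\lambda^{-1}(1+\|F\|_{L^2_\alpha})$. By \eqref{eq:rough}, $(\lambda+\nu)^{-1}\le(2\lambda)^{-1}+C\lambda^{-7/4}$, and therefore
\begin{align*}
|\de_\lambda S|\le\Big(\frac1{2\lambda}+\frac C{\lambda^{7/4}}\Big)|S|+\frac C\lambda\big(1+\|F\|_{L^2_\alpha}\big).
\end{align*}
Gronwall's lemma in $\lambda$ yields
\[
|S|\le C\lambda^{1/2}\Big(1+\int_1^\lambda\mu^{-3/2}\|F(t,\mu)\|_{L^2_\alpha}\dd\mu\Big).
\]
A dyadic decomposition gives the first inequality in \eqref{eq:sharp}. The second follows from
\[
\|F\|_\ell\le\min(m\ell^{1/4},C\ell^{3/2})\le Cm^{1/2}\ell^{7/8}.
\]

Finally, by \eqref{eq:vel}, both $Z$ and $\de_\alpha Z$ solve $\de_tY=\LL_\lambda Y+O(1)$. Together with \eqref{eq:conj} and \eqref{eq:zeta}, this gives \eqref{eq:Psit} with $\nu$ in place of $\lambda$. By \eqref{eq:sharp}, $|\nu-\lambda|\le|S|^2/\lambda\le Cm$.
\end{proof}

We can now extract the model \eqref{eq:model} from the equation for $F$. Let
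\begin{align*}
p=\de_\alpha\Psi^2,\qquad q=\bar\Psi^{-2},\qquad h=\frac1\pi\int_0^{2\pi}Fq\,\dd\alpha,\qquad G=F-\frac12\Im(\bar hp).
\end{align*}
Thus $h$ is the second angular mode of $F$ in the elliptic frame, and $G$ is the rest.

\begin{lemma}\label{lem:split}
The functions $h$ and $\sigma$ solve \eqref{eq:lin}, and for all $\ell\ge\ell_0$
\begin{align}
&\|f\|_\ell+\|\de_tG\|_\ell\le Cm(1+\|F\|_\ell),\qquad \|e\|_\ell\le Cm,\label{eq:err}\\
&|h_0|+\|h_1\|_\ell+\|G(0)\|_\ell\le C.\label{eq:init}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:St}, the formula for $\sigma$ in \eqref{eq:lin} holds with $e=\frac1\pi\int F(\bar Z^{-2}-\bar\Psi^{-2})\dd\alpha$. By \eqref{eq:zeta}, $|e|\le C\la\lambda\ra^{-3/8}\|F\|_{L^2_\alpha}$, and hence
\[
\|e\|_\ell\le C\sum_k\ell_k^{-3/8}\|F\|_{\ell_k}\le Cm.
\]

Let us call a function an \emph{error} if its norm $\|\cdot\|_\ell$ is at most $Cm(1+\|F\|_\ell)$. The functions $\mathcal R$, $mF$, $mh$ and $m\sigma/\la\lambda\ra$ are errors. By \eqref{eq:rough}, \eqref{eq:circle} and \eqref{eq:sharp}, so are $\sigma\zeta^2$ and $\sigma\de_\alpha|\Psi|$. Since
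\[
\de_\alpha Z^2=p+2\zeta\de_\alpha|\Psi|^2+\zeta^2\bar p,
\]
equation \eqref{eq:Ft} becomes
\begin{align}\label{eq:Ft2}
\de_tF=\frac18(\bar\sigma p+\sigma\bar p)+\text{error}.
\end{align}
By \eqref{eq:Psit}, $\de_tp=i\lambda p+O(m)$ and $\de_tq=i\lambda q+O(m)$. Moreover,
\begin{align*}
\int_0^{2\pi}\bar pq\,\dd\alpha=\oint\frac{\dd\bar\Psi^2}{\bar\Psi^2}=-4\pi i,\qquad \int_0^{2\pi}pq\,\dd\alpha=\oint\frac{\dd\Psi^2}{\bar\Psi^2}=2\oint\e^{4i\vartheta}\dd\log|\Psi|,
\end{align*}
so that the product of the second integral with $\bar\sigma$ is an error. We conclude that
\begin{align*}
\de_th=i\lambda h-\frac i2\sigma+\text{error},\qquad \de_t(\bar hp)=\frac i2\bar\sigma p+\text{error}.
\end{align*}
Comparing the last equation with \eqref{eq:Ft2}, we see that $\de_tG$ is an error. This proves \eqref{eq:err}.

At $t=0$ we have $\Psi=Z=\e^{i\alpha}$, and the velocity generated by $\omega_j$ is tangent to $\Gamma_\lambda$. The relative velocity generated by $\omega_*$ equals $ic_1z+c_2\bar z+O(|z|^{3/2})$, with bounded constants $c_1\in\R$ and $c_2\in\C$. Thus
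\[
F(0)=\Re(\bar c_2\e^{2i\alpha})+O(\rho^{1/2}).
\]
It follows that $h(0)=c_2+O(\rho^{1/2})$ and $G(0)=O(\rho^{1/2})$, which gives \eqref{eq:init}.
\end{proof}

\subsection{The uniform estimate}
It remains to combine these reductions with the functional of Section \ref{sec:lyap}.

\begin{proposition}\label{prop:boot}
There are $\delta,T>0$, independent of $n$, such that \eqref{B1} and \eqref{B2} hold with $T_*=T$. Moreover, $|S|\le C\la\lambda\ra^{1/2}$ on $[0,T]$.
\end{proposition}

\begin{proof}
For fixed $n$, the function $F$ is bounded and $N$ is finite. Therefore $\|D\Phi_t\|_{L^\infty}$ and $\sup_{\ell\ge\ell_0}\ell^{-1/4}\int_0^t\|F\|_\ell^2$ are continuous in $t$. It suffices to improve \eqref{B1} and \eqref{B2} on any interval $[0,T_*]\subset[0,T]$ on which they hold.

\medskip\noindent\underline{The flux}:
Fix $\ell\ge\ell_0$. Let $E$ be given by Proposition \ref{prop:lyap} and let $\mathcal E=1+E+\|G\|_\ell^2$. Since $\|F\|_\ell\le C(\|h\|_\ell+\|G\|_\ell)$, the estimates \eqref{eq:E1} and \eqref{eq:err} give
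\begin{align*}
\ddt\mathcal E+\frac{c}{\log\ell}\|h\|_\ell^2\le Cm\,\mathcal E+Cm\,\mathcal E^{1/2}\|h\|_\ell+Cm^2\log\ell.
\end{align*}
We absorb $\|h\|_\ell$ into the damping term and obtain
\begin{align*}
\ddt\mathcal E+\frac{c}{2\log\ell}\|h\|_\ell^2\le Cm^2(\log\ell)\,\mathcal E.
\end{align*}
By \eqref{eq:E0} and \eqref{eq:init}, $\mathcal E(0)\le C\log\ell$. Gronwall's lemma and Lemma \ref{lem:rough} yield
\begin{align*}
\mathcal E(t)+\frac{1}{\log\ell}\int_0^t\|h\|_\ell^2\,\dd t'\le C\ell^{\,C(T+\delta^2)}\log\ell.
\end{align*}
We now fix $\delta$, and restrict $T$, so that the exponent is at most $1/16$. Using \eqref{eq:E0} once more, we arrive at
\begin{align}\label{eq:final}
\int_0^{T_*}\|F\|_\ell^2\,\dd t\le C\ell^{1/8},\qquad \sup_{t\le T_*}\|F\|_\ell^2\le C\ell^{9/8}.
\end{align}
By Lemma \ref{lem:vel}, the integral is also at most $CT\ell^3$. Hence it is bounded by
\[
C(\ell^{1/8})^{22/23}(T\ell^3)^{1/23}=CT^{1/23}\ell^{1/4}.
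\]
For small $T$, this improves \eqref{B2} by a factor of two. The second bound in \eqref{eq:final}, inserted into \eqref{eq:sharp}, gives $|S|\le C\la\lambda\ra^{1/2}$.

\medskip\noindent\underline{The flow}:
Consider a label with $0<|y|\le R$, and let $\lambda=w_j(|y|)$. By \eqref{eq:vel}, \eqref{eq:conj} and \eqref{eq:zeta}, the matrix $M=P(t,\lambda)^{-1}D\Phi_t(y)$ solves
\begin{align*}
\de_tM=\Big(\frac i2\nu+O(m)\Big)M,\qquad M(0)={\rm Id}.
\end{align*}
The leading term is skew-symmetric, so that
\[
|D\Phi_t(y)|\le\frac87\exp\Big(C\int_0^tm\Big)\le\frac87\e^{C\sqrt T}.
\]
A label at distance at least $R$ from all the points $x_j$ stays at distance at least $R/2$ from all the centers. There $|Du|\le C$, because $\nabla\omega$ is bounded in $L^1$ and locally in $L^\infty$. For small $T$ we obtain $\|D\Phi_t\|_{L^\infty}\le3/2$, which improves \eqref{B1}.
\end{proof}

\section{Existence and uniqueness}\label{sec:proof}

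\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in the original frame, and restore the index $n$.

\medskip\noindent\underline{Existence}:
By Proposition \ref{prop:boot}, the flows $\Phi^n_t$ and their inverses are $2$-Lipschitz on a common interval $[0,T]$, and the velocities $u^n$ are uniformly bounded. Along a subsequence, $\Phi^n$ and $(\Phi^n)^{-1}$ converge locally uniformly. The limit $\Phi_t$ preserves area and satisfies the inequalities in (i). The data $\omega^{in}_n$ converge to $\omega^{in}$ in every $L^p$ with $p<\infty$. Hence
\[
\omega^n=\omega^{in}_n\circ(\Phi^n_t)^{-1}\to\omega:=\omega^{in}\circ\Phi_t^{-1}\qquad\text{in }C([0,T];L^p),
\]
and $u^n\to u=K*\omega$ uniformly. It follows that $\omega$ is a weak solution and that $\Phi_t$ is a flow of $u$.

By \ref{H1} and (i),
\begin{align*}
\big|w_j(|\Phi_t^{-1}(x)-x_j|)-w_j(|x-X_j(t)|)\big|\le C_0\log2.
\end{align*}
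Thus $\Theta$ is bounded, and its support is clearly compact. A radial vortex induces no velocity at its center, which completes the proof of (ii).

The symmetric part of $\LL_\lambda$ has norm $|S|/2$. Therefore \eqref{eq:vel} and the bound $|S|\le C\la\lambda\ra^{1/2}$ give (iii) for $u^n$ near the centers, while $|Du^n|\le C$ elsewhere. These bounds pass to the limit.

\medskip\noindent\underline{Uniqueness}:
We can now follow Yudovich's argument \cite{Y63}, which needs information on only one of the two solutions. By (iii) and $Du\in L^\infty_tL^2$, we have $\|Du\|_{L^p}\le Cp$ for all $p\ge2$.

Let $\tilde\omega$ be another weak solution, with velocity $\tilde u$, and let $v=\tilde u-u$. Both velocities lie in $L^\infty_tL^4$ and have gradients in $L^\infty_tL^2$. Applying the Biot--Savart law to the difference of the equations, we find
\begin{align*}
v(t)=-\int_0^t\mathbb P\,{\rm div}(\tilde u\otimes\tilde u-u\otimes u)\,\dd t',
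\end{align*}
where $\mathbb P$ is the Leray projection. Hence $v$ and $\de_tv$ lie in $L^\infty_tH^{-1}$. Since $Dv\in L^\infty_tL^2$, also $v\in L^\infty_tH^1$. This justifies the energy identity, and by H\"older's inequality
\begin{align*}
\ddt\|v\|_{L^2}^2=-2\int(v\cdot\nabla u)\cdot v\,\dd x\le2\|Du\|_{L^p}\|v\|_{L^4}^{4/p}\|v\|_{L^2}^{2-4/p}\le\tilde Cp\,\|v\|_{L^2}^{2-4/p}.
\end{align*}
Here $\tilde C$ depends on $\tilde\omega$, but not on $p$ or $t$. Thus $\|v(t)\|_{L^2}^2\le(2\tilde Ct)^{p/2}$. Letting $p\to\infty$, we get $v=0$ for $t<1/(2\tilde C)$. Iterating this step proves (iv).
\end{proof}

\begin{remark}
Mollifying the datum, or adding a small viscosity, produces solutions which are bounded in $L^\infty_t(L^1\cap L^2)$ and whose weak limit points are weak solutions. By (iv), these approximations converge on $[0,T]$ to the solution of Theorem \ref{thm:main}.
\end{remark}

\section{Stronger singularities}\label{sec:strong}
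In this section we show that the strain of size $\lambda^{1/2}$ is really present, and that for $\beta>2$ it is incompatible with a bounded remainder. We use log-polar coordinates $x=\e^{s+i\theta}$ and write $L=\max(-s,0)$. The vortex $L^\beta$ has angular velocity $\Omega$ and slope $-\gamma$, where
\begin{align*}
\Omega(s)=\int_{-\infty}^s\e^{2(s'-s)}L(s')^\beta\dd s',\qquad \gamma=\beta L^{\beta-1}.
\end{align*}
We note that $|2\Omega-L^\beta|+|\Omega'|\le C\la L\ra^{\beta-1}$. For a large parameter $\tau>0$ we set
\begin{align*}
D=\tau+2i\Omega,\qquad V=\frac{2i\gamma}{D},\qquad \Lambda=L+\tau^{1/\beta},
\end{align*}
so that $|D|$ is comparable to $\Lambda^\beta$. Constants are independent of $\tau$. We first construct a solution of the adjoint Rayleigh equation.

\begin{lemma}\label{lem:adjoint}
For large $\tau$, the solution of $y''-4y'+Vy=0$ with $y=1$ for $s\ge0$ satisfies
\begin{align*}
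y=(1+iL^\beta/\tau)^{-1/2}\big(1+O(\tau^{-1/\beta})\big),\qquad |y|+|y'|\le C\tau^{1/2}\Lambda^{-\beta/2}.
\end{align*}
\end{lemma}

\begin{proof}
For $s\le0$ we have $|V|\le C\Lambda^{-1}$, $|V'|\le C\Lambda^{-2}$ and $V(0)=0$. We look for $y=\exp(-\int_s^0a)$, which leads to
\begin{align*}
a(s)=\int_s^0\e^{4(s-s')}(V+a^2)\,\dd s'.
\end{align*}
Since $\Lambda(s)\le(1+|s-s'|)\Lambda(s')$, the right-hand side is a contraction on a ball $\{|a|\le C\Lambda^{-1}\}$ if $\tau$ is large. An integration by parts shows that the fixed point satisfies
\begin{align*}
a=\frac V4+O(\Lambda^{-2})=-\frac12\de_s\log(\tau+iL^\beta)+O(\Lambda^{-2}).
\end{align*}
The claims follow from $\int_{-\infty}^0\Lambda^{-2}\dd s=\tau^{-1/\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Suppose that such a solution exists, and translate so that $X(t)=0$. The remainder then generates the relative velocity $v=K*\Theta-(K*\Theta)(0)$, and $|v|\le C|x|\la L\ra$. Let $f(t,s)$ and $\e^{2s}\phi(t,s)$ be the coefficients of $\e^{2i\theta}$ in $\Theta$ and in its stream function. By the Biot--Savart law,
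\begin{align*}
\phi'=\int_{-\infty}^s\e^{4(s'-s)}f\,\dd s',\qquad \phi'+4\phi=-\int_s^\infty f\,\dd s'.
\end{align*}
In particular, $\phi''+4\phi'=f$ and $|\phi|+|\phi'|\le C\la L\ra$. Also, $f$ and $\phi'+4\phi$ vanish for $s\ge s_0$, for some $s_0>0$. The coefficient of $\e^{2i\theta}$ in the Euler equations reads
\begin{align*}
\de_tf+2i\Omega f+2i\gamma\phi=\mathcal N_0+\de_s\mathcal N_1.
\end{align*}
The right-hand side comes from $-{\rm div}(v\Theta)$, so that $|\mathcal N_0|+|\mathcal N_1|\le C\la L\ra$, and both terms vanish for $s\ge s_0$. Let a tilde denote $\int_0^T\e^{-\tau t}(\cdot)\,\dd t$. Then
\begin{align*}
\tilde\phi''+4\tilde\phi'+V\tilde\phi=\frac1D\Big(f(0)-\e^{-\tau T}f(T)+\tilde{\mathcal N}_0+\de_s\tilde{\mathcal N}_1\Big).
\end{align*}

We test this equation with the function $y$ of Lemma \ref{lem:adjoint}, cut off at large $L$. The boundary terms at $s=-\infty$ are bounded by a multiple of $L^{1-\beta/2}$, which tends to zero because $\beta>2$. There are none at $s=+\infty$. Hence the left-hand side integrates to zero. Since
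\[
|y/D|+|(y/D)'|\le C\tau^{1/2}\Lambda^{-3\beta/2},
\]
we obtain
\begin{align*}
\Big|\int\frac{\tau y}{D}f(0,s)\,\dd s\Big|\le C\tau^{1/2}\int_{-\infty}^{s_0}\la L\ra\Lambda^{-3\beta/2}\dd s\le C\tau^{2/\beta-1}.
\end{align*}
As $\tau\to\infty$, the right-hand side tends to zero, and $\tau y/D\to1$ uniformly on the compact support of $f(0)$. Therefore
\begin{align*}
0=\int f(0,s)\,\dd s=\frac1{2\pi}\int g(x)x^{-2}\dd x,
\end{align*}
contrary to our assumption.
\end{proof}

\end{document}
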